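# Exact Velocity Distribution of the Stochastic Couette Model for Protoplasmic Streaming

Claude

*Autonomous unpublished manuscript*

## Abstract

The velocity distribution of protoplasmic streaming has one peak at zero and another at a finite speed. Two-dimensional Couette flow with a frozen random force is known to reproduce both, but the evidence has been numerical. In this paper, the continuum model is solved exactly in the Stokes limit, where it depends on a single noise parameter $\epsilon$. For every $\epsilon>0$, the distribution is proved to have a peak exactly at the wall speed, diverging as the square root of a logarithm. The peak at zero is present below a unique threshold $\epsilon_c$ and absent above it. The bound $\epsilon_c>8.5$ covers the whole range of the original simulations, and for weak noise there are exactly two peaks. The random force alone does not account for them: at every noise strength, only the wall peak remains if the net flux is free, and only the central peak remains in a three-dimensional slab. The wall divergence is also proved for the nonlinear Navier–Stokes equation, on regular solution branches at any Reynolds number.

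## I. INTRODUCTION

In the giant cells of *Chara* and *Nitella*, molecular motors drive the fluid along the cell wall in two opposite bands. Kamiya and Kuroda measured the resulting velocity profile [1], and Stokes flow describes it well [2,3]. Laser Doppler spectra show a further feature: the distribution of the velocity has one peak at zero and another at the streaming speed [4,5].

Egorov *et al.* modeled the cell as a two-dimensional (2D) Couette flow with a random force of strength $D$ [6]. Their simulations gave two peaks at intermediate $D$, and they attributed both to the random force. Noro *et al.* repeated the calculation in velocity and pressure variables [7]. They argued intuitively that the second peak lies at the wall speed and moves only because the histogram is normalized. Later simulations treated a three-dimensional (3D) cylinder [8] and, most recently, a 2D fluid with an internal degree of freedom [9].

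The distributions in Refs. [6–9] were all obtained by sampling on a lattice. To my knowledge, no formula for the distribution and no proof of either peak has been given. It has also remained unclear which features of the model produce the peaks.

In this paper, these questions are answered for the continuum form of the model of Ref. [6]. The calculation rests on the flow due to a point force between two plates, a classical problem [10,11]. The new elements are a sign theorem for the derivatives of the velocity variance and its conversion into theorems on the peaks. No simulations are used. The numerical constants in the proofs come from explicit series with bounded remainders.

## II. STOCHASTIC NAVIER–STOKES EQUATION

The main symbols are listed in Table I.

**TABLE I.** List of symbols.

| Symbol | Description |
|---|---|
| $d,\ V_B,\ \nu$ | Cell diameter, wall speed, kinematic viscosity |
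| $D,\ \Delta x,\ \Delta t$ | Force strength, lattice spacing and time step of Ref. [6] |
| $\epsilon,\ \mathrm{Re}$ | Noise parameter, Reynolds number |
| $y,\ z=1-\lvert y\rvert$ | Transverse coordinate, distance from the nearest wall |
| $\sigma(y)^2=\epsilon^2s(y)$ | Variance of $V_x$ |
| $h(v)$ | Probability density of $v=\lvert V_x\rvert$ |
| $\varphi$ | Standard normal density |

### A. Steady equation and noise parameter

In Ref. [6], a force of variance $2D/\Delta t$ per site and component is drawn and then held fixed until the flow converges. The histogram is accumulated over sites and independent draws. The continuum counterpart of this force has covariance $(2D\Delta x^2/\Delta t)\,\delta(\vec r-\vec r\,')$ per component. With lengths in units of $d/2$ and velocities in units of $V_B$, each sample solves

$$
\mathrm{Re}\,(\vec V\cdot\nabla)\vec V=-\nabla p+\Delta\vec V+\epsilon\,\vec\xi,\qquad \nabla\cdot\vec V=0, \tag{1}
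$$

where $\vec\xi$ is unit spatial white noise and

$$
\mathrm{Re}=\frac{V_Bd}{2\nu},\qquad \epsilon^2=\frac{D\,\Delta x^2d^2}{2\,\Delta t\,\nu^2V_B^2}. \tag{2}
$$

The parameters of Ref. [6] give $\mathrm{Re}=1.25\times10^{-4}$ and $\epsilon^2=D_{\rm sim}/64$, with $D_{\rm sim}\le4000$ in simulation units. Except in statement (D) below, $\mathrm{Re}=0$.

### B. Boundary conditions

The domain is $-1<y<1$, with period 2 in $x$ and $\vec V=(\pm1,0)$ at $y=\pm1$. Reference [6] sets the stream function to zero on both walls. One of these two conditions is a choice of gauge, but the other imposes

$$
\int_{-1}^1V_x\,dy=0 \tag{3}
$$

on every sample. A mean pressure gradient enforces this constraint, as it would in a cell with closed ends. I call this model the *closed channel*.

Two variants will be used for comparison. In the *open channel*, Eq. (3) is dropped and the pressure is periodic. In the *slab*, the fluid fills $\mathbb R^2\times(-1,1)$ and the noise is three-dimensional.

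### C. Exact solution

Let $\mathcal G$ map a force to the Stokes flow it produces with the walls at rest. Then $\vec V=(y,0)+\epsilon\vec u$ with $\vec u=\mathcal G\vec\xi$. Thus $V_x$ is Gaussian with mean $y$ and variance $\sigma^2=\epsilon^2s(y)$, where $s=\langle u_x^2\rangle$ is even. Averaging over the channel gives

$$
h(v)=\int_{-1}^1\frac1{\sigma(y)}\,\varphi\!\left(\frac{v-y}{\sigma(y)}\right)dy. \tag{4}
$$

By reciprocity, $s(y)$ is the squared $L^2$ norm of the flow due to a unit point force along $x$ at height $y$. For wave number $k\in\pi\mathbb Z$, the stream function $\chi(\eta)$ of this flow satisfies

$$
a_k(\chi,\zeta):=\int_{-1}^1(\chi''\zeta''+2k^2\chi'\zeta'+k^4\chi\zeta)\,d\eta=\zeta'(y)
$$

for all test functions $\zeta$. Both $\chi$ and $\zeta$ vanish at the walls together with their first derivatives. Parseval's identity gives

$$
2s=s_0+m,\qquad m=2\sum_{n\ge1}s_{n\pi},\qquad s_k=\int_{-1}^1(\chi'^2+k^2\chi^2)\,d\eta. \tag{5}
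$$

The mobility $M_k(y)=\chi'(y)$ is the maximum of $2\zeta'(y)-a_k(\zeta,\zeta)$. Differentiating this maximum in $k$ yields

$$
s_k=-\frac1{4k}\,\partial_kM_k. \tag{6}
$$

With $a_\pm=k(1\pm y)$, Appendix A shows that

$$
\begin{aligned}
4k(\sinh^22k-4k^2)M_k={}&\tfrac12\sinh4k-2k-4k^3(1-y^2)\\
&+\sum_\pm\left[a_\pm\cosh2a_\mp-(a_\pm^2+\tfrac12)\sinh2a_\mp\right].
\end{aligned} \tag{7}
$$

Let $g_k$ be the Dirichlet Green function of $k^2-\partial_\eta^2$. For $k=0$, one has $\chi'=g_0(y,\eta)-\frac38(1-y^2)(1-\eta^2)$, where the second term enforces Eq. (3). In the open channel this term is absent and $m$ is unchanged. Therefore,

$$
s_0^{\rm closed}=\frac{(1-y^2)^2(1+15y^2)}{240},\qquad s_0^{\rm open}=\frac{(1-y^2)^2}{6}. \tag{8}
$$

Equations (4)–(8) determine $h$ completely. Its shape is controlled by the following statement, proved in Appendix A.

**(A)** *In the closed channel, $s^{(4)}(0)<0$ and $s^{(5)}>0$ on $(0,1)$. The derivative $s'''$ has a single zero $y_*$ in $(0,1)$, where it changes from negative to positive. In the open channel, $s'''>0$ on $(0,1)$. In both channels, as $z\to0$,*

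$$
s=\frac{z^2}{2\pi}\left[\ln\frac1z+O(1)\right]. \tag{9}
$$

## III. ANALYTICAL RESULTS

### A. Velocity distribution

A *peak* means a local maximum or a divergence of $h$ on $v\ge0$. The main result is proved in Appendix B.

**(B)** *In the closed channel, the following hold.*

*(i) For every $\epsilon>0$, $h$ is smooth for $v\ne1$. It increases strictly on an interval ending at $v=1$, decreases strictly for $v>1$, and satisfies*

$$
h(v)=\frac2\epsilon\sqrt{\ln\frac1{|1-v|}}+O(1)\qquad(v\to1). \tag{10}
$$

*(ii) There is a unique $\epsilon_c<\infty$ such that $v=0$ is a strict local maximum for $\epsilon<\epsilon_c$ and a strict local minimum for $\epsilon>\epsilon_c$. Moreover, $\epsilon_c>8.5$.*

*(iii) For all sufficiently small $\epsilon$, the only peaks are $v=0$ and $v=1$. They are separated by a single minimum, which tends to $y_*$ as $\epsilon\to0$.*

The two peaks have different origins. For weak noise, $h=1+\frac12\epsilon^2s''+O(\epsilon^4)$ on compact subsets of $[0,1)$. The central peak therefore reflects the sign of $s^{(4)}(0)$, which is negative because of the flux constraint.

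The second peak arises because fluid at distance $z$ from the wall has a velocity spread of order $z\sqrt{\ln(1/z)}$. This spread exceeds the mean velocity deficit $z$ as $z\to0$. Layers at all small scales then contribute to the same velocity $V_B$.

### B. Dependence on the flux condition and the dimension

**(C)** *For every $\epsilon>0$, the following hold.*

*(i) In the open channel, $h$ has exactly one peak. It lies at $v=1$ and obeys Eq. (10).*

*(ii) In the slab, Eq. (4) holds with*

$$
s(y)=\frac{3(1-y^2)(3+y^2)}{128\pi}. \tag{11}
$$

*The density $h$ is continuous and strictly decreasing, so its only peak is at $v=0$.*

The proof is in Appendix C. Statement (C) qualifies the conclusion of Ref. [6]. A random force is needed for the peaks, since $h$ is flat without it, but it is not sufficient. Releasing the flux removes one peak, and adding a third dimension to the planar geometry removes the other.

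Statement (C) does not describe the cylinder of Ref. [8]. Nor does it describe the scheme of Ref. [7], which gave two peaks with the additional condition $p=0$ on the plates.

### C. Dependence on the Reynolds number

Consider the closed channel with $\mathrm{Re}>0$. Writing $\vec V=(y,0)+\epsilon\vec u+\vec R$ turns Eq. (1) into

$$
\vec R=-\mathrm{Re}\;\mathcal G\,\nabla\cdot(\vec V\otimes\vec V). \tag{12}
$$

Let $X$ be the closure, in the Hölder space $C^{1/2}$, of the smooth divergence-free fields with zero wall velocity and zero flux. Almost surely $\vec u\in X$.

Solutions of Eq. (12) need not be unique, so a branch must be specified. A *regular branch* is a bounded Lipschitz map $\vec u\mapsto\vec R\in C^1$ that solves Eq. (12) on an open ball $O\subset X$ with $\mathbb P(\vec u\in\partial O)=0$. Distributions on a branch are conditioned on $\vec u\in O$.

**(D)** *Fix $\epsilon>0$.*

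*(i) At any $\mathrm{Re}$, a regular branch passes through every solution whose linearization is invertible. On any regular branch, sufficiently thin wall layers contribute a density that is locally bounded for $v\ne1$ and is asymptotic to $(2/\epsilon)\sqrt{\ln(1/|1-v|)}$ as $v\to1$.*

*(ii) As $\mathrm{Re}\to0$, there is a regular branch with $\mathbb P(O)=1-O(\mathrm{Re})$. On it, the whole distribution has a density $h_{\rm Re}$ with the same divergence. Uniformly on compact sets not containing $v=1$,*

$$
h_{\rm Re}=h+O(\mathrm{Re}\,\ln^2\mathrm{Re}).
$$

The proof is in Appendix D. Inertia thus changes neither the position nor the leading coefficient of the wall peak. By part (ii), the central maximum also survives for $\epsilon<\epsilon_c$ and small $\mathrm{Re}$.

### D. Dependence on physical parameters

Equation (2) reduces the scaling rules of Ref. [6] to one parameter. The bound $\epsilon_c>8.5$ corresponds to $D_{\rm sim}>4600$. Both peaks therefore exist in the continuum Stokes model at every nonzero strength in the main series of Ref. [6].

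In physical units, the second peak lies at $V_B$ for all $D$, $\nu$ and $d$, as suggested in Ref. [7]. Dividing the velocity axis by the largest sampled value $V_{\max}$ moves it to $V_B/V_{\max}$.

The divergence in Eq. (10) is very slow, and its coefficient decreases with $\epsilon$. A finite lattice can easily hide it, which is a plausible reason why Ref. [6] saw only the central peak at the largest $D$.

## IV. SUMMARY AND CONCLUSION

The two-peak distribution observed numerically in Ref. [6] has been derived from an exact solution of the continuum model. The wall peak exists at every noise strength and is pinned at the wall speed. The central peak has a unique threshold, which lies above the simulated range. The open channel and the slab each have exactly one peak at every noise strength, which identifies the flux constraint and the dimension as the two essential ingredients.

Several points remain open. In the closed channel, additional peaks are excluded only for small $\epsilon$. The small-$\epsilon$ and small-$\mathrm{Re}$ ranges are not explicit, and convergence of the lattice schemes to Eq. (1) is not proved. The distribution of $|\vec V|$ and forces that fluctuate in time are not treated.

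## Appendix A: Proof of statement (A)

### 1. Mobility

First leave $\chi'(\pm1)$ free. The Green function of $a_k$ is then $-\partial_{k^2}g_k$. Imposing $\chi'(\pm1)=0$ projects out the two $a_k$-orthogonal functions

$$
\partial_{k^2}\frac{\cosh k\eta}{\cosh k},\qquad \partial_{k^2}\frac{\sinh k\eta}{\sinh k}.
$$

Integration by parts shows that they represent the functionals $\zeta'(1)\mp\zeta'(-1)$. Hence

$$
2kM_k=\partial_k\frac{k\cosh a_+\cosh a_-}{\sinh2k}-\sum_{j=1}^2\frac{(\partial_kB_j)^2}{2\,\partial_kB_j|_{y=1}},
$$

where $B_1=k\sinh ky/\cosh k$ and $B_2=k\cosh ky/\sinh k$. The two denominators are $(\sinh2k+2k)/\cosh^2k$ and $(\sinh2k-2k)/\sinh^2k$. Collecting terms gives Eq. (7).

### 2. Separation of a small remainder

Equation (7) can be rearranged as

$$
4kM_k=1+2b_0-b_3(1-y^2)-\sum_\pm\left[e^{-2a_\pm}(1-2a_\pm+2a_\pm^2)+G(a_\pm)\right].
$$

Here $G(a)=e^{-2a}(b_0-2b_1a+2b_2a^2)$ and, with $\theta=e^{-4k}$,

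$$
(b_0,b_1,b_2,b_3)=\frac{(1-4k+8k^2-\theta,\ \ 1-4k+16k^2-\theta,\ \ 1+16k^2-\theta,\ \ 16k^3)}{4(\sinh^22k-4k^2)}.
$$

For $k\ge\pi$, one has $0<b_0<b_1<b_2$ and $-4<\partial_k\ln b_i<-3$. Also, $b_2(\pi)<5.55\times10^{-4}$ and $b_2(2\pi)<10^{-8}$.

In what follows, sums over $k$ run over $\pi,2\pi,\dots$. Applying Eq. (6) gives

$$
m=\sum_k\frac{F(a_+)+F(a_-)-1}{8k^3}+\gamma_0-\gamma_1(1-y^2)+\rho(1-y)+\rho(1+y), \tag{A1}
$$

where

$$
F(a)=1-e^{-2a}(1+2a-6a^2+4a^3),\qquad F'(a)=8a(a-1)(a-2)e^{-2a}.
$$

The constants $\gamma_0$ and $\gamma_1$ come from $b_0$ and $b_3$, and satisfy $0<\gamma_0<\gamma_1<0.023/240$. The remainder is

$$
\rho(z)=-\sum_k\frac{(1-k\partial_k-a\partial_a)G}{8k^3}\bigg|_{a=kz}.
$$

Put $e_j(a)=2^j[1+j(j+1)/2+2(j+1)a+2a^2]$. Leibniz's rule gives $|G^{(j)}|\le b_2e^{-2a}e_j$. Therefore, for $j\le6$,

$$
|\rho^{(j)}(z)|\le\sum_k\frac{k^{j-3}b_2}{8}\,e^{-2a}\left[(4k+1-j)e_j+a\,e_{j+1}\right]_{a=kz}.
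$$

For $j=4,5,6$, each term decreases in $z$. For $j=0,1$, each polynomial is bounded coefficientwise by a multiple of $e^{2a}$. This gives

$$
\begin{gathered}
240|\rho|<0.01,\qquad 240|\rho'|<0.1,\qquad |\rho^{(4)}(1)|<0.007,\\
|\rho^{(5)}|<3.1,\ 0.5,\ 0.05\quad\text{for}\quad z\ge0,\ \tfrac12,\ 1\ \text{respectively},\\
|\rho^{(6)}|<1.1\quad\text{for}\quad z\ge\tfrac34.
\end{gathered} \tag{A2}
$$

### 3. Fourth derivative

Equation (A1) gives

$$
m^{(4)}(0)=2\sum_kke^{-2k}(66-124k+60k^2-8k^3)+2\rho^{(4)}(1).
$$

The first three terms are $0.2413$, $-0.0144$ and $-0.0003$, and the rest total less than $10^{-5}$ in magnitude. Thus $0.2<m^{(4)}(0)<0.25$. In the closed channel $s_0^{(4)}(0)=-2.9$, so $s^{(4)}(0)<0$.

### 4. Fifth derivative

Let $0<y<1$ and $z=1-y$. Up to the remainders in Eq. (A2), $m^{(5)}(y)=J(1-y)-J(1+y)$, where

$$
J(z)=\sum_k16k^2e^{-2kz}c(kz),\qquad c(a)=1+4(a-3)-(a-3)^3.
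$$

The cubic satisfies $c\ge-2.08$ for $a\le5$, $c\le4.08$ for $a\ge1$, and $c\ge-(a-3)^3$ for $a\ge3$. The upper bound gives $J(1+y)\le1.22e^{-2\pi y}$.

*The range $z\ge\frac12$.* The first term of $J(z)$ is at least $-0.62e^{2\pi y}$. The function $(a-3)^3e^{-2a}$ peaks at $a=4.5$ and then decreases. The terms $k=2\pi,\dots,5\pi$ are therefore at least $-0.27$, $-0.58$, $-0.32$ and $-0.07$, and the rest total at least $-0.02$.

*The range $z\le\frac12$.* Express $J$ through derivatives of

$$
\sum_{n\ge1}e^{-nx}=-\frac12+\sum_{l\in\mathbb Z}\frac1{x-2\pi il}
$$

at $x=2\pi z$, and pair $l$ with $-l$. This gives

$$
J(z)=\frac4\pi\left[\frac1{z^3}+\sum_{l\ge1}\frac{\Pi(z/l)}{l^3}\right],\qquad
\Pi(z)=\frac{z(2z^8+15z^6+3z^4+305z^2-165)}{(1+z^2)^6}. \tag{A3}
$$

Clearly $\Pi(z)\ge-165z$. With $w=z^2$,

$$
z^3(1+w)^6\left[z^{-3}+\Pi(z)+15z\right]\ge1+6w-135w^2+415w^3>0,
$$

because the cubic has its minimum $0.11\ldots$ at $w=0.19\ldots$. Using $\sum_l l^{-4}=\pi^4/90$, we obtain

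$$
J(z)\ge-36.5z,\qquad J(z)\ge\frac4\pi\left(z^{-3}-179z\right).
$$

Together with Eq. (A2), these estimates give $m^{(5)}\ge-\mu$, where

$$
\mu(y)=\begin{cases}
0.62e^{2\pi y}+1.22e^{-2\pi y}+1.9,&0<y\le\frac12,\\
36.5(1-y)+3.3,&\frac12<y\le\frac34,\\
0,&\frac34<y<1.
\end{cases} \tag{A4}
$$

### 5. Conclusion

In the closed channel, $s_0^{(5)}=45y$. By convexity, checking the endpoints of each piece shows that $\mu<45y$ on $[\frac18,1)$.

For $0\le y\le\frac18$, use the sixth derivative. Each wall contributes $\sum_k16k^3e^{-2a}(2c-c')(a)$ to $m^{(6)}$, with $a\ge7k/8$. On this range,

$$
2c-c'\ge-4.1-2(a-3)_+^3,
$$

and $e^{-2a}[4.1+2(a-3)_+^3]$ is decreasing. Evaluation at $a=7k/8$ bounds each contribution below by $-11$. Hence $m^{(6)}>-25$. Since $m^{(5)}(0)=0$, it follows that $m^{(5)}\ge-25y$ on this range. Thus $s^{(5)}>0$ on $(0,1)$.

In either channel, Eq. (A3) gives $2s^{(5)}=4/(\pi z^3)+O(1)$. Each $s_k$ is $O(z^2)$, because the solution operator of a single mode maps $L^2$ into $C^1$. Since Eq. (A1) converges in $C^1$, we have $s(1)=s'(1)=0$. Five integrations then give Eq. (9), and show that $s''$ and $s'''$ tend to $+\infty$ as $y\to1$.

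In the closed channel, $s'''$ is thus strictly convex on $(0,1)$, starts at zero with negative slope, and tends to $+\infty$. It has a single zero $y_*$, and $s^{(4)}(y_*)>0$.

In the open channel, $s_0'''=4y$. Taylor's formula, $m^{(4)}(0)>0$ and $y-\eta\le y(1-\eta)$ give

$$
\frac{2s'''(y)}y\ge4-\int_0^1(1-\eta)\mu(\eta)\,d\eta>4-(1.40+0.20+0.72+1.65)>0. \qquad\square
$$

## Appendix B: Proof of statement (B)

### 1. A formula for the slope

For $v\ne\pm1$, Eq. (4) can be differentiated under the integral:

$$
h'(v)=\int_{-1}^1\frac{y-v}{\sigma^3}\,\varphi\!\left(\frac{y-v}\sigma\right)dy. \tag{B1}
$$

This is negative for $v>1$. For $0\le v\le1$, define

$$
T_v(y)=\frac{y-v}{\sqrt s},\qquad Q_v(y)=s-\tfrac12(y-v)s'=s^{3/2}T_v'.
$$

We also use the error formula of the trapezoidal rule,

$$
K(a,b):=s'(a)+s'(b)-2\frac{s(b)-s(a)}{b-a}=\frac1{b-a}\int_a^b(y-a)(b-y)s'''(y)\,dy. \tag{B2}
$$

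In the 2D channels, $Q_1(y)=\frac12(1-y)K(y,1)$.

Let $v<1$, and suppose that $Q_v>0$ on an interval containing the solutions $y_\pm(t)$ of $T_v=\pm t$ for $0<t\le\tau$. The function $f(y)=s(y)-(y-v)^2/t^2$ vanishes at $y_\pm$, where $f'=-2Q_v/(y-v)$. Thus $f'(y_-)>0>f'(y_+)$. Since $K$ vanishes on quadratics, $f'(y_-)+f'(y_+)=K(y_-,y_+)$.

Changing variables from $y$ to $t$, the interval $(y_-(\tau),y_+(\tau))$ contributes to $h'(v)$ the amount

$$
\frac2{\epsilon^3}\int_0^\tau\varphi(t/\epsilon)\,\Phi_v(t)\,dt,\qquad
\Phi_v=\frac1{|f'(y_+)|}-\frac1{f'(y_-)}=\frac{K(y_-,y_+)}{|f'(y_+)|\,f'(y_-)}. \tag{B3}
$$

### 2. The wall peak

Put $\delta=|1-v|$ and $\ell=\ln(1/z)$, and fix a small $z_0$. For $\delta<z<z_0$ near the upper wall, Eq. (9) shows that the integrand of Eq. (4) is

$$
\frac{1+O(1/\ell)}{\epsilon z\sqrt\ell}.
$$

Its integral is $(2/\epsilon)\sqrt{\ln(1/\delta)}+O(1)$. For $z<\delta$, one has $|v-y|/\sigma\ge\delta/\sigma-C$. The integrand is then $O(1/\delta)$, so this layer contributes $O(1)$. The rest of the channel also contributes $O(1)$. This proves Eq. (10).

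Next choose $y_*<y_1<v_1<1$ such that $s'<0$ on $[y_1,1)$, and let $v\in[v_1,1)$. Then $Q_v>0$ on $[y_1,1)$. Indeed, $Q_v\ge s$ for $y\ge v$, and $Q_v\ge Q_1>0$ for $y<v$ by Eq. (B2).

Set $\tau=(v_1-y_1)/\max\sqrt s$. For $t\le\tau$, both $y_\pm(t)$ lie in $[y_1,1)$, so $\Phi_v(t)>0$.

Because of the logarithm in Eq. (9), $y_-(t)$ stays away from 1 as $v\to1$, uniformly for $\tau/4\le t\le\tau$. Hence $f'(y_-)$ stays bounded below, while $f'(y_+)\to0$. It follows that

$$
\lambda(v)=\min_{\tau/4\le t\le\tau/2}\Phi_v(t)
$$

is continuous and positive, and tends to infinity as $v\to1$. In particular, it has a positive lower bound on $[v_1,1)$.

The region $y>y_+(\tau)$ contributes positively to Eq. (B1). In the region $y<y_-(\tau)$, one has $|T_v|\ge\tau$, and $v-y$ is bounded below. Therefore, with positive constants independent of $v$ and $\epsilon$,

$$
\epsilon^3h'(v)\ge C_1\lambda(v)\,e^{-\tau^2/8\epsilon^2}-C_2\sup_{t\ge\tau}t^3e^{-t^2/2\epsilon^2}. \tag{B4}
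$$

For fixed $\epsilon$, the right side tends to $+\infty$ as $v\to1$. This completes the proof of (i).

### 3. The threshold

Let $q=Q_0=s-ys'/2$. Then $q'(0)=0$, $q''=-ys'''/2$, and $q'\to-\infty$ as $y\to1$. By (A), $q$ first increases and then decreases, from $q(0)>0$ to $q(1)=0$. Thus $q>0$ on $[0,1)$, and $T=y/\sqrt s$ increases from 0 to $\infty$.

Regard $W=1/q$ as a function of $T$. Its derivative changes sign once, from negative to positive, at some $T_c$. Near the wall $s'<0$, so $W\le1/s=T^2/y^2$. Changing variables and integrating by parts gives

$$
\frac{\epsilon^3}2h''(0)=\int_0^\infty\varphi''(T/\epsilon)\,W\,dT=\int_0^\infty T\varphi(T/\epsilon)\,W'(T)\,dT. \tag{B5}
$$

The standard variation-diminishing argument [12] now applies. After multiplication by $e^{T_c^2/2\epsilon^2}$, the last integrand increases with $\epsilon$ at every $T\ne T_c$. The integral tends to $-\infty$ as $\epsilon\to0$. It tends to $+\infty$ as $\epsilon\to\infty$, because $W\to\infty$. Hence $h''(0)$ changes sign exactly once. Since $h$ is even, this proves the existence and uniqueness of $\epsilon_c$.

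### 4. The bound on the threshold

Put $A=480s$. Table II gives $A$ and $A'$ from Eq. (8) and the first six terms of the sum in Eq. (A1).

The omitted terms are bounded using $0\le F\le1$, and $|F'|\le0.17$ for $a\ge1$. Together with Eq. (A2) and the bounds on $\gamma_{0,1}$, the errors are less than $0.07$ in $A$ and $0.35$ in $A'$. The last two columns include these errors.

**TABLE II.** Values used to bound $\epsilon_c$.

| $y$ | $A$ | $A'$ | $480q$ | $T$ |
|---|---|---|---|---|
| 0.5 | 3.58 | 1.71 | $\le3.31$ | $\ge5.73$ |
| 0.7 | 3.14 | $-6.66$ | $[5.27,\,5.67]$ | $[8.55,\,8.753]$ |
| 0.94 | 0.47 | $-11.94$ | $\ge5.84$ | $\ge28.02$ |

Take $\epsilon=T(0.7)$, let $W_0$ be the value of $W$ at $y=0.7$, and put $x=T/\epsilon$. Since $\int_0^\infty\varphi''\,dx=0$, Eq. (B5) becomes

$$
\frac{\epsilon^2}2h''(0)=\int_0^\infty(x^2-1)\varphi(x)\,(W-W_0)\,dx.
$$

Because $q$ is unimodal and $q(0.94)>q(0.7)$, we have $W\ge W_0$ for $y\le0.7$ and $W\le W_0$ for $0.7\le y\le0.94$. The integrand is therefore nonpositive for all $y\le0.94$.

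For $y\le0.5$, one has $W-W_0>53$, and this range includes $0\le x\le0.654$. It contributes at most

$$
-53\times0.654\,\varphi(0.654)<-11.
$$

The function $s'$ is concave and then convex, with $s'(0)=s'(1)=0$ and $s'(0.94)<0$. Thus $s'\le0$ for $y\ge0.94$. On this range $W\le T^2/y^2\le87x^2$ and $x\ge3.2$, so it contributes at most

$$
87\int_{3.2}^\infty x^2(x^2-1)\varphi(x)\,dx<8.3.
$$

Hence $h''(0)<0$ at this value of $\epsilon$, and $\epsilon_c>8.5$. This proves (ii).

### 5. Weak noise

Insert into Eq. (4) a smooth cutoff $\beta(y)$ supported in $(-1,1)$ and equal to 1 near $[-v_1,v_1]$. On this interval, $h$ and its derivatives change by $O(e^{-C/\epsilon^2})$. The Fourier transform of the modified density is

$$
\int\beta(y)\,e^{-i\omega y}e^{-\epsilon^2\omega^2s(y)/2}\,dy.
$$

Expand the last factor to first order in $\epsilon^2$. On the support of $\beta$, where $s$ is bounded below, every $y$ derivative of the remainder is $O(\epsilon^4\omega^4)$. Repeated integration by parts and Fourier inversion give

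$$
h=1+\tfrac12\epsilon^2s''+O(\epsilon^4)\quad\text{in }C^2[-v_1,v_1].
$$

The zeros $0$ and $y_*$ of $s'''$ are simple. For small $\epsilon$, the only critical points of $h$ in $[0,v_1]$ are therefore a maximum at 0 and a minimum near $y_*$. By Eq. (B4), $h'>0$ on all of $[v_1,1)$ for small $\epsilon$. Since $h'<0$ for $v>1$, (iii) follows. $\square$

## Appendix C: Proof of statement (C)

Suppose that $Q_1>0$ on $(-1,1)$. Since $Q_v$ is affine in $v$ and $Q_{-1}(y)=Q_1(-y)$, we have $Q_v>0$ for all $|v|<1$. Equation (B3) with $\tau=\infty$ then gives all of $h'(v)$.

For $v>0$, one has $T_v(-y_+)<-t$, and hence $y_-+y_+>0$. When $a+b>0$, the weight $(y-a)(b-y)$ in Eq. (B2), extended by zero, is at least as large at $y>0$ as at $-y$. Since $s'''$ is odd, $K(a,b)$ has the sign of $s'''$ on $(0,1)$ whenever that sign is constant. In that case, $h'$ has the same sign on $(0,1)$.

*Open channel.* By (A), $s'''>0$ on $(0,1)$. Thus $Q_1=\frac12(1-y)K(y,1)>0$, and $h'>0$ on $(0,1)$. The proof of Eq. (10) is unchanged, and $h'<0$ for $v>1$. This proves (i).

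*Slab.* For each wave vector, split the point force into components along and normal to that vector. The two resulting flows are orthogonal. Their squared norms per unit force are $s_k$ and

$$
\int g_k^2\,d\eta=-\frac{\partial_kg_k(y,y)}{2k}.
$$

After the angular integration, Eq. (6) makes the radial integrand a total derivative:

$$
s=\frac1{4\pi}\int_0^\infty\left[-\frac{\partial_kM_k}4-\frac{\partial_kg_k(y,y)}2\right]dk=\frac{M_0+2g_0(y,y)}{16\pi}.
$$

Substituting $M_0=(1-y^2)(1+3y^2)/8$ and $g_0(y,y)=(1-y^2)/2$ gives Eq. (11).

This $s$ is concave, so $Q_1\ge s/2>0$. Also $s'''<0$ on $(0,1)$. Hence $h'<0$ on $(0,1)$ as well as on $(1,\infty)$. Finally, $s^{-1/2}$ is integrable, so $h$ is continuous. $\square$

## Appendix D: Proof of statement (D)

Write $\|\cdot\|$ for the norm of $X$. We use the following standard results.

- The Stokes operator satisfies $\|\mathcal G\vec f\|_{H^2}\le C\|\vec f\|_{L^2}$ and maps smooth forces to smooth flows [13].
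- For tensor fields $\mathsf F$, the Schauder estimate gives $\|\mathcal G\nabla\cdot\mathsf F\|_{C^1}\le C\|\mathsf F\|_{C^{1/2}}$ [14].
- A Gaussian vector in a separable Banach space satisfies Fernique's bound $\mathbb P(\|\vec u\|>L)\le Ce^{-L^2/C}$ [15].

In 2D, $H^2\subset C^\alpha$ for every $\alpha<1$. Hence $\mathcal G:L^2\to X$ is compact, and Kolmogorov's criterion gives $\vec u\in X$ almost surely. The range of $\mathcal G$ is dense in $X$, so every open ball has positive probability.

By the Schauder estimate, Eq. (12) is a smooth equation for $(\vec u,\vec R)\in X\times C^1$. The implicit function theorem gives a branch through each solution with invertible linearization. The condition $\mathbb P(\partial O)=0$ holds for all but countably many radii.

### 1. Density at a point

The proof conditions on all but one Gaussian direction, a standard device [15]. Fix a point $\vec r$. Let $\vec\kappa$ be the flow due to a point force along $x$ at $\vec r$, normalized in $L^2$, and put $\vec e=\mathcal G\vec\kappa$. Then

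$$
\vec u=N\vec e+\vec u^\perp,\qquad N=u_x(\vec r)/\sqrt s,
$$

where $N$ is standard normal and independent of $\vec u^\perp$. Also $\|\vec e\|\le C$.

For smooth $\vec f$, one has $(\vec\kappa,\vec f)=(\mathcal G\vec f)_x(\vec r)/\sqrt s=O(z/\sqrt s)$. By Eq. (9), $\vec\kappa$ tends weakly to zero as $z\to0$. Compactness of $\mathcal G$ then gives $\|\vec e\|\to0$, uniformly in $x$.

Let $\Lambda$ bound both the size and the Lipschitz constant of the branch. Since $\vec R$ vanishes on the walls, the real function $\vec u\mapsto R_x(\vec r)$ has size and Lipschitz constant at most $\Lambda z$. Extend it to $X$ with the same bounds. For fixed $\vec u^\perp$, the velocity on $O$ is

$$
V_x(\vec r)=\Gamma(N)=y+\sigma N+R_x(\vec r;\vec u^\perp+N\vec e).
$$

Whenever $\Lambda z/\sigma$ is small, $\Gamma$ is increasing and bi-Lipschitz. With $N_v=\Gamma^{-1}(v)$,

$$
\frac{\Gamma'}\sigma=1+O\!\left(\frac{\Lambda z}\sigma\right),\qquad N_v=\frac{v-y}\sigma+O\!\left(\frac{\Lambda z}\sigma\right). \tag{D1}
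$$

The conditional density of $V_x(\vec r)$ is therefore, for almost every $v$,

$$
\frac1{\mathbb P(O)}\left\langle\mathbf 1_O(\vec u^\perp+N_v\vec e)\,\frac{\varphi(N_v)}{\Gamma'(N_v)}\right\rangle. \tag{D2}
$$

### 2. Arbitrary Reynolds number

Since $z/\sigma\to0$ at the walls, Eqs. (D1) and (D2) hold in sufficiently thin wall layers. There, Eq. (D2) is at most

$$
C\sigma^{-1}\exp\left[-\frac{(v-y)^2}{4\sigma^2}\right].
$$

The integral of this bound over the layers is locally bounded for $v\ne\pm1$. Its integral over $z<\delta=|1-v|$ is $O(1)$, as in Appendix B.

For $\delta\le z$ at the upper wall, $N_v\to0$ uniformly as $z\to0$. Moreover, $\vec u^\perp+N_v\vec e-\vec u=(N_v-N)\vec e$ tends to zero in probability. Since $\mathbb P(\partial O)=0$, the mean of the indicator tends to $\mathbb P(O)$. Thus Eq. (D2) equals $[1+o(1)]\varphi(0)/\sigma$.

The same argument applies at the lower wall with $v$ replaced by $-v$. Integrating as in Appendix B proves (i).

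### 3. Small Reynolds number

Take $O=\{\|\vec u\|<L\}$, with $L$ between $|\ln\mathrm{Re}|$ and $2|\ln\mathrm{Re}|$ and $\mathbb P(\partial O)=0$. Fernique's bound gives $\mathbb P(O)=1-O(\mathrm{Re})$. For small $\mathrm{Re}$, the right side of Eq. (12) is a contraction on $\|\vec R\|_{C^1}\le1$. It defines a regular branch with $\Lambda=O(\mathrm{Re}\,L^2)$.

By Eq. (8), $s\ge z^2/480$ everywhere. Hence Eq. (D1) holds throughout the channel, with errors $O(\Lambda)$.

The indicator in Eq. (D2) can vanish only if $\|\vec u^\perp\|\ge L/2$ or $|N_v|\ge L/C$. The first event has probability $O(e^{-L^2/C})$. In the second case, $\varphi(N_v)$ supplies a factor of the same order. Thus Eq. (D2) differs from the integrand of Eq. (4) by at most

$$
C\,\mathrm{Re}\,L^2\,\sigma^{-1}\exp\left[-\frac{(v-y)^2}{4\sigma^2}\right].
$$

Integration over the channel gives the error estimate in (ii). The fluid outside the wall layers contributes a bounded density, so the divergence follows from (i). $\square$
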